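\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Random walks in smooth quasi-periodic environments]{On rapid mixing for random walks in smooth quasi-periodic environments on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

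\begin{abstract}
We study random walks on $\Z^d$, $d\ge2$, whose transition probabilities at $z$ are arbitrary smooth positive functions of $x+z\cdot\alpha\in\R/\Z$. For every Diophantine $\alpha$ we show that the environment seen from the walker has a unique stationary measure, and that this measure has a smooth density. We deduce rapid mixing for irreducible walks, as well as quenched central and local limit theorems. This extends Sinai's theorem on random walks on the circle to any number of rotations, with no assumption of reversibility, smallness or analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $S\subset\Z^d$ be a finite set which generates $\Z^d$ as a group. Put $\T=\R/\Z$. Fix $\alpha\in\R^d$ and write $z\alpha$ for the scalar product of $z\in\Z^d$ with $\alpha$. We assume throughout that $\alpha$ is \emph{Diophantine}: for some $c_\alpha>0$ and $\sigma\ge d$,
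\begin{equation}\label{DC}
\dist(z\alpha,\Z)\ge c_\alpha|z|^{-\sigma}\qquad\text{for all } z\in\Z^d\setminus\{0\}.
\end{equation}
Almost every $\alpha$ has this property. By \emph{weights} we mean positive functions $p_s$ on $\T$, $s\in S$, with $\sum_sp_s=1$. Given weights and a phase $x\in\T$, the random walk in the corresponding quasi-periodic environment is defined by $Z_0=0$ and
\[
\PP_x(Z_{n+1}=z+s\mid Z_n=z)=p_s(x+z\alpha).
\]
The environment seen from the walker is the Markov chain $x+Z_n\alpha$ on $\T$. Its transition operator is
\[
\cL f(x)=\sum_{s\in S}p_s(x)f(x+s\alpha).
\]
A probability measure $\mu$ on $\T$ is \emph{stationary} if $\int\cL f\,d\mu=\int f\,d\mu$ for all continuous $f$.

\begin{definition}
The walk is \emph{rapidly mixing} if it has a stationary measure $\mu$ with the following property. For every $\nu>0$ one can find $r$ and $C$ so that
\[
\Bigl\|\cL^nf-\int f\,d\mu\Bigr\|_\infty\le Cn^{-\nu}\|f\|_{C^r}\qquad\text{for all } f\in C^r(\T),\ n\ge1.
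\]
\end{definition}

The analogous model with $d=1$ is well understood. Sinai \cite{Si} proved that for $S=\{\pm1\}$, smooth weights and a Diophantine frequency, the chain converges to an absolutely continuous stationary measure. See also \cite{Al,CG}. The theory was extended to bounded jumps and to strips by Br\'emont \cite{Br1} and by Dolgopyat and Goldsheid \cite{DG1,DG2}. Czudek and Dolgopyat \cite{CD} obtained superpolynomial mixing for the simple walk. For Liouville frequencies these conclusions can fail \cite{DFS,Cz}.

Those proofs rest on formulas for the stationary density, in terms of a potential or of products of transfer matrices. Such formulas are special to dimension one. For $d\ge2$ the standard methods require additional structure. They cover reversible and doubly stochastic walks \cite{Ko}, balanced walks \cite{La}, and stratified environments \cite{Br2}. For general smooth weights it has, to our knowledge, been open whether the stationary measure is unique, whether it is absolutely continuous, and whether the walk is diffusive. We answer these questions.

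\begin{lettertheorem}\label{ThA}
For any $C^\infty$ weights there is exactly one stationary measure. It has a positive density $\rho\in C^\infty(\T)$. Moreover, there is $j_0=j_0(\sigma)$ such that for every $g\in C^\infty(\T)$ with $\int g\rho=0$, the equation $f-\cL f=g$ has a solution with $\int f\rho=0$ and
\[
\|f\|_{C^j}\le C_j\|g\|_{C^{j+j_0}}\qquad\text{for all } j\ge0.
\]
\end{lettertheorem}

The next result applies to every irreducible walk, and in particular to every nearest neighbor walk.

\begin{lettertheorem}\label{ThB}
If the weights are $C^\infty$ and $0$ is a nonempty sum of elements of $S$, then the walk is rapidly mixing.
\end{lettertheorem}

Constant weights show that the rate cannot be exponential in general, and that some arithmetic assumption is needed. Indeed, in that case $e^{2\pi ikx}$ is an eigenfunction whose eigenvalue lies within $C\dist(k\alpha,\Z^d)$ of $1$.

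Theorem \ref{ThA} also determines the behavior of the walk on the lattice. We write $\varphi_\Sigma$ for the centered Gaussian density with covariance $\Sigma$.

\begin{lettertheorem}\label{ThC}
For any $C^\infty$ weights there are $v\in\R^d$ and a matrix $\Sigma$ with the following properties.
\begin{enumerate}
\item[(a)] For every $x\in\T$, the process $n^{-1/2}(Z_{\lfloor nt\rfloor}-ntv)$ converges in law under $\PP_x$ to Brownian motion with covariance $\Sigma$. The matrix $\Sigma$ is positive definite unless $S$ lies in an affine hyperplane.
\item[(b)] If $S-S$ generates $\Z^d$, then
\[
\lim_{n\to\infty}\ \sup_{x\in\T,\ z\in\Z^d}\Bigl|n^{d/2}\,\PP_x(Z_n=z)-\rho(x+z\alpha)\,\varphi_\Sigma\Bigl(\frac{z-nv}{\sqrt n}\Bigr)\Bigr|=0.
\]
\end{enumerate}
\end{lettertheorem}

The weights may be arbitrarily far from constant. On the other hand, our method needs the phase $x$ to be one-dimensional, and we make no claim about environments parametrized by higher-dimensional tori.

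The main difficulty is to rule out traps. Ellipticity alone allows the walk to spend time $e^{cL}$ in a box of size $L$. Approximating smooth weights by trigonometric polynomials of degree $R$ gains only powers of $R$, and these cannot absorb exponential losses. We get around this with the matrix-tree theorem. It shows that a relative change $\varepsilon$ of the weights multiplies the Green function of a set $\Lambda$ by $e^{O(\varepsilon|\Lambda|)}$, however deep the traps in $\Lambda$ are. For weights of degree $R$ we prove that the depth of traps of all sizes is controlled by boxes of size polynomial in $R$. We can therefore compare the approximations of degrees $R$ and $\sqrt R$, and induction on the degree gives a polynomial bound for the depth.

Several ingredients have a history. Section \ref{SecPoly} combines the exponential weights of Combes and Thomas \cite{CT} with determinant bounds of the kind used in nonperturbative localization \cite{BG}. Playing a quadratic loss in the imaginary part of the phase against a linear gain is a finite-volume analogue of Avila's quantization of acceleration \cite{Av}. In Section \ref{SecMix} a character is cancelled against its translates by the difference of two words, and the Diophantine condition keeps the cost polynomial. For constant weights this mechanism is used in \cite{Do,DDK}.

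The paper is organized as follows. Section \ref{SecPre} collects standard facts. Section \ref{SecMix} states two propositions on polynomial weights and derives Theorems \ref{ThA} and \ref{ThB} from them. The first proposition gives approximate solutions of the equation $f-\cL f=g$ and is proved in Section \ref{SecPoly}. The second excludes deep traps and is proved in Section \ref{SecWells}. Appendix \ref{AppInt} contains an interpolation lemma, and Appendix \ref{AppCLT} contains the proof of Theorem \ref{ThC}.

\section{Preliminaries}\label{SecPre}

\subsection{Notation}
We fix $C^\infty$ weights $p=(p_s)$. Constants $C,c>0$ may depend on $\alpha$, $S$ and $p$, and may change from line to line. We put $e(x)=e^{2\pi ix}$ and $e_k(x)=e(kx)$. For a finite set $I$ of integers, $E_I$ is the span of $\{e_k:k\in I\}$, with the $L^2$ norm $\|\cdot\|$. The norm $|z|$ on $\R^d$ is the maximum norm. The symbol $O(R^{-\infty})$ means $O(R^{-\nu})$ for every $\nu$.

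By \eqref{DC}, the map $z\mapsto x+z\alpha$ embeds $\Z^d$ in $\T$. We regard $\T$ as a graph in which $x$ is joined to $x\pm s\alpha$ for $s\in S$. A \emph{path} is a finite or infinite sequence of distinct points, each joined to the next.

A continuous density $\rho$ is stationary exactly when
\begin{equation}\label{stat}
\rho(x)=\sum_s(p_s\rho)(x-s\alpha).
\end{equation}
In that case $\rho(x+s\alpha)\ge p_s(x)\rho(x)$. Since irrational rotations are minimal, $\rho$ is positive everywhere. Expanding the square and using \eqref{stat}, we also get
\begin{equation}\label{energy}
\operatorname{Re}\int\bar f\,(f-\cL f)\,\rho\,dx=\frac12\sum_s\int|f(x+s\alpha)-f(x)|^2\,p_s(x)\rho(x)\,dx.
\end{equation}
The same identity holds with sums in place of integrals when $f$ is finitely supported.

\subsection{Diophantine conditions}
We use the following form of the transference theorem \cite[Chapter V, Theorem XVII]{Ca}. There is $K=K(d)$ such that, if $\dist(z\alpha,\Z)\ge K/Q$ for all $0<|z|\le Y$, then each point of $\T^d$ is within $K/Y$ of some $q\alpha$ with $q\in\Z$, $|q|\le Q$. Together with \eqref{DC} this gives the next lemma.

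\begin{lemma}\label{LmDense}
For $0<\varepsilon<1$, any $C\varepsilon^{-\sigma}$ consecutive multiples of $\alpha$ are $\varepsilon$-dense in $\T^d$.
\end{lemma}

\subsection{Forests and Green functions}
The operator $1-\cL$ has the kernel
\begin{equation}\label{kernel}
A(x,x')=\sum_sp_s(x)\bigl(\mathbf 1_{x'=x}-\mathbf 1_{x'=x+s\alpha}\bigr).
\end{equation}
For finite $\Lambda\subset\T$ let $A_\Lambda$ be its restriction to $\Lambda\times\Lambda$, and let $G_\Lambda=A_\Lambda^{-1}$. Thus $G_\Lambda(x,x')$ is the expected number of visits to $x'$, starting from $x$, before the chain leaves $\Lambda$. It increases with $\Lambda$, and $G_\Lambda(x,x')\le G_\Lambda(x',x')$.

A \emph{forest} on $\Lambda$ is a map $F:\Lambda\to S$ such that iterating $x\mapsto x+F(x)\alpha$ leads out of $\Lambda$ from every starting point. Its weight is $\prod_{x\in\Lambda}p_{F(x)}(x)$. Let $D(\Lambda)>0$ be the total weight of the forests on $\Lambda$.

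\begin{lemma}\label{LmForest}
\begin{enumerate}
\item[(a)] We have $\det A_\Lambda=D(\Lambda)$. Moreover, $D(\Lambda)G_\Lambda(x,x')$ is the total weight of the forests on $\Lambda\setminus\{x'\}$ in which $x$ leads to $x'$ (of all of them, if $x=x'$).
\item[(b)] Replace $p_s(x)$ in \eqref{kernel} by arbitrary complex numbers $w_s(x)$. Then every minor of the resulting kernel with row set $\Lambda$ has modulus at most $\sum_F\prod_{x\in\Lambda}|w_{F(x)}(x)|$, where $F$ runs over the forests on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the matrix-tree theorem; see \cite{Ch,PT}. For (b), expand the minor by linearity in each row. Each map $F:\Lambda\to S$ contributes $\prod w_{F(x)}(x)$ times a minor of the incidence matrix of a directed graph. Such a minor equals $0$ or $\pm1$. It vanishes if $F$ has a cycle, because the rows along the cycle add up to zero.
\end{proof}

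Suppose that two systems of weights satisfy $|\log(\tilde p_s/p_s)|\le\varepsilon$. By (a), their Green functions satisfy
\begin{equation}\label{robust}
e^{-2\varepsilon|\Lambda|}G_\Lambda\le\tilde G_\Lambda\le e^{2\varepsilon|\Lambda|}G_\Lambda .
\end{equation}

\subsection{Volumes}
Let $T:E\to E'$ be a linear map between finite-dimensional Hilbert spaces. Put $\vol(T)=\det(T^*T)^{1/2}$, the product of the singular values of $T$. We use four standard facts.
\begin{enumerate}
\item[(V1)] If $E=\bigoplus E_i$ is an orthogonal decomposition, then $\vol(T)\le\prod\vol(T|E_i)$.
\item[(V2)] The product of the $n$ largest singular values equals $\|\wedge^nT\|$. It is at least $\vol(T|U)$ for each $n$-dimensional subspace $U$.
\item[(V3)] If $T-T'$ has rank at most $m$, then the $(j+m)$-th largest singular value of $T$ is at most the $j$-th largest singular value of $T'$.
\item[(V4)] In orthonormal bases, $\vol(T)^2$ is the sum of the squared moduli of the minors of order $\dim E$.
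\end{enumerate}

\section{Flat densities and mixing}\label{SecMix}

\subsection{Polynomial approximations}
Let $p^R_s$ be the partial sum of degree $R$ of the Fourier series of $p_s$. We always take $R\ge R_0$, where $R_0$ is a large constant. Then $\sum_sp_s^R=1$ and
\begin{equation}\label{trunc}
p_s^R\ge c,\qquad\|p_s^R\|_{C^2}\le C,\qquad\|p_s-p_s^R\|_{C^j}=O(R^{-\infty})\quad\text{for each } j.
\end{equation}
Let $\cL_R$ be the corresponding operator, and choose a stationary measure $\mu_R$ for it. Constants never depend on $R$.

\begin{proposition}\label{PrSolve}
There is $a=a(\sigma)\ge2$ such that for every $k\ge R^a$ some $f\in E_{[1,3k]}$ satisfies
\[
\|e_k-(1-\cL_R)f\|_\infty\le e^{-ck/R}.
\]
\end{proposition}

The proposition gives no bound on $f$, so by itself it says nothing about $\cL$. To pass to the limit in $R$ we need two further properties.

\begin{definition}
Let $\rho$ be a positive smooth function on $\T$.
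\begin{itemize}
\item It is \emph{$M$-flat} if $|\rho^{(j)}|\le j!\,M^j\rho$ for all $j\ge1$.
\item It is \emph{$W$-shallow} if every $x\in\T$ is the start of an infinite path on which $\rho\ge\rho(x)/W$.
\end{itemize}
\end{definition}

\begin{proposition}\label{PrShallow}
There is an integer $b=b(d,\sigma)\ge1$ such that $\mu_R$ has a positive density $\rho_R$ which is $R^b$-flat and $CR^b$-shallow.
\end{proposition}

These propositions are proved in Sections \ref{SecPoly} and \ref{SecWells}. We assume them for the rest of this section.

\subsection{The stationary density}
We first show that the ratio of two stationary densities is almost invariant under the rotations.

\begin{lemma}\label{LmEntropy}
Let $R'\ge R$ and $h=\rho_{R'}/\rho_R$. Then
\[
\sum_s\int|h(x+s\alpha)-h(x)|\,\rho_R(x)\,dx\le\delta_R,
\]
where $\delta_R=O(R^{-\infty})$ does not depend on $R'$.
\end{lemma}

\begin{proof}
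By \eqref{trunc} we have $p_s^{R'}\le(1+\varepsilon)p_s^R$ with $\varepsilon=O(R^{-\infty})$. Give $\T\times S$ the probability measure $p_s^{R'}(x)\rho_{R'}(x)\,dx$, and put $Y=h(x+s\alpha)/h(x)$. Stationarity of $\rho_{R'}$ gives $\EE\log Y=0$. Stationarity of $\rho_R$ gives
\[
\EE Y=\sum_s\int p_s^{R'}(x)\rho_R(x)h(x+s\alpha)\,dx\le(1+\varepsilon)\int\rho_Rh=1+\varepsilon .
\]
Since $(\sqrt Y-1)^2\le Y-1-\log Y$, we get $\EE(\sqrt Y-1)^2\le\varepsilon$. By the Cauchy--Schwarz inequality, $\EE|Y-1|\le C\sqrt\varepsilon$. As $p_s^{R'}\ge c$, this is the claim.
\end{proof}

\begin{proposition}\label{PrDensity}
The operator $\cL$ has a positive stationary density $\rho\in C^\infty(\T)$.
\end{proposition}

\begin{proof}
Fix an integer $r\ge1$. Let $k$ be large in terms of $r$, and put $R=\lfloor k^{1/(2b)}\rfloor$ and $M=R^b\le\sqrt k$. Then $\rho_R$ is $M$-flat and $W$-shallow with $W\le C\sqrt k$. We claim that
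\begin{equation}\label{decay}
\Bigl|\int e_k\,\rho_{R'}\Bigr|\le C_rk^{-r/2}\qquad\text{for all } R'\ge R.
\end{equation}
This suffices. Any weak limit point of $\mu_{R'}$ as $R'\to\infty$ is stationary for $\cL$, and by \eqref{decay} its Fourier coefficients decay faster than any power.

Let $h=\rho_{R'}/\rho_R$. Take a partition of unity $\chi_1,\dots,\chi_M$ on $\T$ such that $\chi_i$ is supported within $1/M$ of $x_i=i/M$ and $|\chi_i^{(j)}|\le C_jM^j$. Fix $i$. Write $J_t=[x_i-t/M,x_i+t/M]$ and $\lambda=\rho_R(x_i)$.

\emph{Step 1: $h$ is almost invariant on $J_1$ under a shift of size about $1/k$.}
Choose a path of $8k+1$ points, starting at $x_i$, on which $\rho_R\ge\lambda/W$. By flatness, $\rho_R\ge e^{-4}\lambda/W$ within distance $4/M$ of each of these points. Apply Lemma \ref{LmEntropy} to each edge of the path. For every point $x_i+u$ of the path we obtain
\[
\int_{J_4}|h(x+u)-h(x)|\,dx\le\Delta:=CkW\delta_R/\lambda .
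\]
Two points $x_i+u$ and $x_i+u'$ of the path differ by some $\gamma=u'-u\in(0,1/(8k)]$. Since $\gamma\equiv z\alpha$ with $0<|z|\le Ck$, we have $\gamma\ge ck^{-\sigma}$. The inequality
\[
|h(x+\gamma)-h(x)|\le|h(x+\gamma)-h(x+\gamma+u)|+|h(x+u')-h(x)|
\]
gives $\int_{J_3}|h(x+\gamma)-h(x)|\,dx\le2\Delta$. Choose an integer $n\le Ck^{\sigma-1}$ for which $\beta=n\gamma$ lies in $[1/(4k),1/(2k)]$. As $k$ is large, $r\beta\le1/M$. Hence
\begin{equation}\label{shift}
\lambda\int_{J_1}|h(x+j\beta)-h(x)|\,dx\le2rn\lambda\Delta\le C_rk^{\sigma}W\delta_R\qquad(0\le j\le r).
\end{equation}

\emph{Step 2: cancellation.}
Put $\tau f(x)=f(x-\beta)$, $\omega=e(-k\beta)$ and $g=\chi_i\rho_R$. Then $|1-\omega|\ge1$, and
\[
(\tau-\omega)^r(e_kg)=\omega^re_k\,(\tau-1)^rg .
\]
Multiply both sides by $h$ and integrate. Since $|g|\le e\lambda$, it follows from \eqref{shift} that the left side gives
\[
(1-\omega)^r\int e_kgh+O_r(k^\sigma W\delta_R).
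\]
The right side is supported in $J_2$, and by flatness it is bounded by $C_r(\beta M)^r\lambda\le C_rk^{-r/2}\lambda$. Moreover $\lambda h\le e^2\rho_{R'}$ on $J_2$, and $gh=\chi_i\rho_{R'}$. Therefore
\[
\Bigl|\int e_k\chi_i\,\rho_{R'}\Bigr|\le C_rk^{-r/2}\int_{J_2}\rho_{R'}+C_rk^\sigma W\delta_R .
\]
Now sum over $i$. The arcs $J_2$ have bounded overlap, $MW\le Ck$, and $\delta_R=O(k^{-\infty})$. This proves \eqref{decay}.
\end{proof}

\subsection{The Poisson equation and rapid mixing}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $\rho$ be given by Proposition \ref{PrDensity}. By \eqref{energy} and \eqref{DC},
\begin{equation}\label{coercive}
\|(1-\cL)f\|\ge ck^{-2\sigma}\|f\|\qquad\text{for } f\in E_{[1,3k]}.
\end{equation}
For large $k$, let $f_k$ be the function given by Proposition \ref{PrSolve} with $R=\lfloor k^{1/a}\rfloor$. By \eqref{trunc}, $\|(1-\cL)f_k\|\le2+O(k^{-\infty})\|f_k\|$. Hence \eqref{coercive} gives $\|f_k\|\le Ck^{2\sigma}$. Put
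\[
r_k=e_k-(1-\cL)f_k=\bigl(e_k-(1-\cL_R)f_k\bigr)+(\cL-\cL_R)f_k .
\]
Both $f_k$ and the first term on the right are trigonometric polynomials of degree at most $4k$. So $\|r_k\|_{C^j}=O(k^{-\infty})$ for each $j$. For large negative $k$ define $f_k$ and $r_k$ by complex conjugation. For the finitely many remaining $k$ put $f_k=0$ and $r_k=e_k$.

Define linear operators by $Be_k=f_k$ and $Ke_k=r_k$. Then
\[
(1-\cL)B=1-K,\qquad\|Bg\|_{C^j}\le C_j\|g\|_{C^{j+j_0}},\qquad j_0=\lceil2\sigma\rceil+2,
\]
and $K$ maps $L^2$ continuously into $C^\infty$. By the Fredholm alternative, $(1-K)C^\infty=C^\infty\cap(1-K)L^2$ is closed and of finite codimension in $C^\infty$. The space $(1-\cL)C^\infty$ contains it, and so is closed as well.

Suppose that a distribution $\xi$ annihilates $(1-\cL)C^\infty$. Then $\xi(e_k)=\xi(r_k)=O(|k|^{-\infty})$, so $\xi=\bar f\rho\,dx$ with $f$ smooth. For this $f$ the left side of \eqref{energy} vanishes, so $f$ is constant. By the Hahn--Banach theorem,
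\[
(1-\cL)C^\infty=C_0^\infty:=\Bigl\{g\in C^\infty:\int g\rho=0\Bigr\}.
\]
In particular, $\rho\,dx$ is the only stationary measure.

By \eqref{energy}, $1-\cL$ is injective on $C_0^\infty$. So it has a continuous inverse on this Fr\'echet space. For $g\in C_0^\infty$ we have $Kg\in C_0^\infty$. The function $Bg+(1-\cL)^{-1}Kg$, minus its mean, is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Suppose that $0$ is a sum of $m$ elements of $S$, and put $Q=\cL^m$. This operator is given by smooth weights on the $m$-fold sum $S+\dots+S$. That set generates a subgroup of $\Z^d$ containing $m\Z^d$, and in a basis of this subgroup the frequency vector is again Diophantine. So Theorem \ref{ThA} applies to $Q$, with the same density $\rho$.

The step $0$ has positive weight. Hence $Q=\theta+(1-\theta)Q'$ for some constant $\theta\in(0,1)$ and some Markov operator $Q'$. Write $Q^n=\sum_j\pi_{n,j}(Q')^j$, where $\pi_{n,j}$ are binomial probabilities. On $C^0(\T)$ we get
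\[
\|Q^n(1-Q)\|\le\sum_j|\pi_{n,j}-\pi_{n,j-1}|=2\max_j\pi_{n,j}\le Cn^{-1/2}.
\]
Let $\nu\ge1$ be an integer and $f\in C_0^\infty$. Applying Theorem \ref{ThA} repeatedly, we write $f=(1-Q)^{2\nu}g$ with $\|g\|_\infty\le C_\nu\|f\|_{C^r}$ and $r=2\nu j_0$. With $n'=\lfloor n/(2\nu m)\rfloor$ we obtain
\[
\|\cL^nf\|_\infty\le\bigl\|\bigl(Q^{n'}(1-Q)\bigr)^{2\nu}g\bigr\|_\infty\le C_\nu n^{-\nu}\|f\|_{C^r}.
\]
The estimate extends to $C^r$ by density.
\end{proof}

\section{Polynomial weights}\label{SecPoly}

In this section we prove Proposition \ref{PrSolve}. All kernels and forests refer to the weights $p^R$. Put $T=1-\cL_R$. For $|y|\le1/R$, let $T_y$ be the same operator with $p_s^R(x)$ replaced by $p^R_s(x+iy)$. These complex weights still add up to $1$, so the kernel of $T_y$ has the form \eqref{kernel}. In the basis $(e_j)$ the matrix entries satisfy
\begin{equation}\label{band}
T_y(j',j)=e^{-2\pi y(j'-j)}T(j',j),\qquad T(j',j)=0\quad\text{if } |j'-j|>R.
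\end{equation}
On the strip $|y|\le1/R$, a trigonometric polynomial of degree $R$ is bounded by $e^{2\pi}$ times its maximum on $\T$. Apply this to $(p_s^R)''$. Since the linear term in the Taylor expansion of $p_s^R(x+iy)$ in $y$ is purely imaginary, \eqref{trunc} gives
\begin{equation}\label{quadratic}
|p_s^R(x+iy)|\le(1+Cy^2)\,p_s^R(x).
\end{equation}

We shall bound the distance from $e_k$ to the range of $T$ by a ratio of two volumes. Both volumes will be compared with the same sums over forests, by sampling at suitable points.

\subsection{Sampling sets}
For a large integer $q$ put $\eta=q^{-1/(4\sigma+4)}$. Call $q$ \emph{good} if $\dist(q\alpha,\Z^d)\le\eta^2$. By Lemma \ref{LmDense}, the interval $[k,5k/4]$ contains a good integer for each large $k$. For $X\subset\T$ put
\[
X^\circ=\{x\in X:\ x+s\alpha\in X\text{ for all } s\in S\}.
\]

\begin{lemma}\label{LmNodes}
For every large good $q$ there is a set $X=\{x_j:j\in\Z/q\Z\}$ with $|x_j-j/q|\le\eta/q$ and $|X\setminus X^\circ|\le C\eta q$.
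\end{lemma}

\begin{proof}
Write $q\alpha=\mathbf a+\mathbf b$ with $\mathbf a\in\Z^d$ and $|\mathbf b|\le\eta^2$. Let $\Gamma=\{z\in\Z^d:z\mathbf a\equiv0\bmod q\}$. For $z\in\Gamma\setminus\{0\}$ we have $\dist(z\alpha,\Z)\le C|z|/q$, so \eqref{DC} gives $|z|\ge cq^{1/(\sigma+1)}\ge1/\eta$. Thus the Voronoi cell $V$ of $\Gamma$ is a convex fundamental domain which contains the Euclidean ball of radius $1/(2\eta)$ about $0$.

Choose $v\in V$ and $t\in[0,\eta)$ uniformly and independently. Fix representatives for the cosets of the subgroup $\{z\mathbf a:z\in\Z^d\}$ of $\Z/q\Z$. Almost surely, each $j\in\Z/q\Z$ is in a unique way the sum of a representative and $z_j\mathbf a$, with $z_j\in\Z^d\cap(v+V)$. Let $u_j\in[0,\eta)$ be the residue of $t+z_j\mathbf b$ modulo $\eta$, and put $x_j=(j+u_j)/q$. For each $j$, the point $z_j-v$ is uniform in $V$, and $u_j$ is uniform in $[0,\eta)$.

We have $x_j+s\alpha=x_{j+s\mathbf a}$ whenever $z_j+s\in v+V$ and $u_j+s\mathbf b\in[0,\eta)$. The first condition fails with probability at most $C\eta$, because $(1-C\eta)V+s\subset V$ by convexity. The second fails with probability at most $|s\mathbf b|/\eta\le C\eta$. So the expectation of $|X\setminus X^\circ|$ is at most $C\eta q$.
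\end{proof}

From now on $q\ge R^a$ is good, where $a$ is large in terms of $\sigma$. In particular $R\le\eta q$. Put $X_1=X$ and $X_2=X+1/(2q)$. These two sets are disjoint.

Let $Y$ be one of $X_1$, $X_2$ and $X_1\cup X_2$, and define $\ev_Yf=|Y|^{-1/2}f|_Y\in\ell^2(Y)$. If $I$ is an interval of at most $|Y|$ integers, then
\begin{equation}\label{sampling}
e^{-C\eta}\|f\|\le\|\ev_Yf\|\le e^{C\eta}\|f\|\qquad\text{for } f\in E_I.
\end{equation}
To see this, multiply $f$ by a character so that $0\in I$. The points of $Y$ lie within $\eta/q$ of $|Y|$ equally spaced points, and on equally spaced points Parseval's identity holds for $f$ and all its derivatives. Since $\|f^{(n)}\|\le(4\pi q)^n\|f\|$, Taylor's formula bounds the error by $(e^{4\pi\eta}-1)\|f\|$.

Fix an integer $\ell$ with $|X\setminus X^\circ|+3R\le\ell\le C\eta q$, and put
\[
D_i=\max\{D(\Lambda):\ \Lambda\subset X_i^\circ,\ |\Lambda|=q-\ell\},\qquad i=1,2.
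\]

\subsection{An upper bound for the volume}

\begin{lemma}\label{LmUpper}
Let $I$ be an interval of integers with $q-3R\le|I|\le q-2R$, and let $|y|\le1/R$. Then for $i=1,2$,
\[
\vol(T_y|E_I)\le D_i\exp(Cy^2q+C\ell\log q).
\]
\end{lemma}

\begin{proof}
Write $\ev=\ev_{X_i}$. By \eqref{band}, the frequencies of $T_yE_I$ lie in an interval of at most $q$ integers. So by \eqref{sampling} it is enough to bound the volume of $\ev\circ T_y$ on $E_I$.

Let $B$ be the $X_i\times X_i$ matrix which agrees with the kernel of $T_y$ in the rows from $X_i^\circ$ and vanishes in the other rows. Put $m=|I|-(q-\ell)$, so that $|X_i\setminus X_i^\circ|\le m\le\ell$. The maps $\ev\circ T_y$ and $B\circ\ev$ differ by a map of rank at most $m$. The $m$ largest singular values of $\ev\circ T_y$ are at most $C$. By (V2), (V3) and \eqref{sampling}, the product of the other $q-\ell$ is at most $e^{C\eta q}\|\wedge^{q-\ell}B\|$.

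The matrix $\wedge^{q-\ell}B$ has order $\binom q\ell\le q^\ell$. Its nonzero entries are minors whose row sets are subsets of $X_i^\circ$ of size $q-\ell$. By Lemma \ref{LmForest}(b) and \eqref{quadratic}, each has modulus at most $e^{Cy^2q}D_i$.
\end{proof}

\subsection{A lower bound for the volume}
Put $\kappa=1/(5\sigma)$. We first control the small singular values of $T$.

\begin{lemma}\label{LmSmall}
If $I\subset[1,2q]$ is an interval of at most $n$ integers, then
\[
\|Tf\|\ge q^{-C}\exp(-Cn^{1-\kappa})\|f\|\qquad\text{for } f\in E_I.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large and that $\|f\|_\infty=f(x_0)=1$. Put $\delta=\|Tf\|_\infty$ and $g=1-\operatorname{Re}f\ge0$. Then $\cL_Rg\le g+\delta$, so $g(x+s\alpha)\le C(g(x)+\delta)$ for all $x$ and $s$. Also $|f-1|^2\le2g$. Hence $|f(x_0+z\alpha)-1|\le e^{Ct}\sqrt\delta$ whenever $z$ is a sum of at most $t$ elements of $S$.

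Write the $i$-th basis vector of $\Z^d$ as $u_i-v_i$, where $u_i$ and $v_i$ are sums of elements of $S$. Let $L=\lceil n^{3/4}\rceil+1$. For integer points $z\in[0,L]^d$, the vector
\[
z+L\sum_iv_i=\sum_i\bigl(z_iu_i+(L-z_i)v_i\bigr)
\]
is a sum of at most $CL$ elements of $S$. Put $x_*=x_0+L\sum_iv_i\alpha$ and $\phi=f(\cdot+\alpha_1)-f\in E_I$. We conclude that $|\phi(x_*+z\alpha)|\le e^{CL}\sqrt\delta$ for $z\in[0,L-1]^d$. Lemma \ref{LmInterp} now gives $\|\phi\|_\infty\le\exp(Cn^{1-\kappa})\sqrt\delta$.

On the other hand, \eqref{DC} gives $\|\phi\|\ge cq^{-\sigma}\|f\|\ge cq^{-\sigma-1/2}$. Since $\delta\le C\sqrt q\,\|Tf\|$ and $\|f\|\le1$, the lemma follows.
\end{proof}

Let $J=[R,2q-R-1]\cap\Z$. Then $|J|=2q-2R$, and $T$ maps $E_J$ into $E_{[0,2q-1]}$.

\begin{lemma}\label{LmLower}
We have $\vol(T|E_J)\ge D_1D_2\exp(-CR\eta^\kappa q)$.
\end{lemma}

\begin{proof}
\emph{The large singular values.}
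Let $\Lambda_i\subset X_i^\circ$ attain the maximum $D_i$. Put $\Lambda=\Lambda_1\cup\Lambda_2$ and $\ev=\ev_{X_1\cup X_2}$. No step leads from $\Lambda_1$ to $\Lambda_2$ or from $\Lambda_2$ to $\Lambda_1$, so $\det A_\Lambda=D_1D_2$. Choose a subspace $U\subset E_J$ of dimension $|J|-2\ell$ whose elements vanish at the $2\ell$ points of $(X_1\cup X_2)\setminus\Lambda$. Then $\ev(U)$ is a subspace of $\ell^2(\Lambda)$ of codimension $2R$. For $f\in U$, the restriction of $\ev(Tf)$ to $\Lambda$ equals $A_\Lambda\ev(f)$. Since $\|A_\Lambda\|\le C$, it follows from \eqref{sampling} and (V1) that
\[
\vol(T|U)\ge e^{-C\eta q}\vol\bigl(A_\Lambda|\ev(U)\bigr)\ge e^{-C\eta q}C^{-2R}D_1D_2 .
\]
By (V2), this is a lower bound for the product of the $|J|-2\ell$ largest singular values of $T|E_J$.

\emph{The small singular values.}
Let $1\le j\le2\ell$ and $n=\lfloor4Rq/j\rfloor+1$. Going through $J$ from left to right, alternately keep $n$ integers and discard $2R$. At most $4Rq/n<j$ integers are discarded. By \eqref{band}, the spaces $TE_I$ corresponding to the different kept intervals $I$ are orthogonal. So the bound of Lemma \ref{LmSmall} holds on a subspace of $E_J$ of codimension less than $j$. Hence the $j$-th smallest singular value is at least $q^{-C}\exp(-C(Rq/j)^{1-\kappa})$. The product of these bounds over $j\le2\ell$ is at least
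\[
\exp\bigl(-C\ell\log q-CRq^{1-\kappa}\ell^\kappa\bigr)\ge\exp(-CR\eta^\kappa q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrSolve}]
Choose a good $q\in[k,5k/4]$, and let $0<y\le1/R$. For $0\le j<2q$ put
\[
w(j)=2\pi y\max(0,\ q-R-|j-q|).
\]
Then $w$ vanishes outside $J$, and $w(k)\ge\pi yq$. We now regard $T$ as a matrix with rows $[0,2q-1]$ and columns $J$. Let $T^w$ be the matrix with entries $e^{w(j)-w(j')}T(j',j)$.

For a set $Y$ of $|J|$ rows, the corresponding minors are related by
\[
\det T^w_Y=\exp\Bigl(\sum_{j\notin Y}w(j)\Bigr)\det T_Y .
\]
Append the column $e_k$ to $T$ and compute the volume of the resulting matrix by (V4). Since $w\ge0$, this gives
\begin{equation}\label{ratio}
\dist(e_k,TE_J)^2\,\vol(T)^2=\sum_{Y\not\ni k}|\det T_Y|^2\le e^{-2w(k)}\vol(T^w)^2 .
\end{equation}

By \eqref{band}, $T^w$ agrees with $T_y$ on the columns in $[2R,q-R]$, and with $T_{-y}$ on the columns in $[q+R,2q-2R]$. There are fewer than $4R$ other columns, and each has norm at most $C$. Use (V1), and apply Lemma \ref{LmUpper} with $i=1$ to the first interval and with $i=2$ to the second. We find
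\[
\vol(T^w)\le D_1D_2\exp(Cy^2q+C\ell\log q).
\]
Together with \eqref{ratio} and Lemma \ref{LmLower}, this yields
\[
\dist(e_k,TE_J)\le\exp\bigl(q(-\pi y+Cy^2+CR\eta^\kappa)\bigr).
\]
Take $y=1/R$ and $a\ge12(\sigma+1)/\kappa$, so that $\eta^\kappa\le R^{-3}$. As $R\ge R_0$, the distance is at most $e^{-2q/R}$. Passing to the uniform norm costs a factor $\sqrt{2q}$, and $J\subset[1,3k]$.
\end{proof}

\section{Absence of deep traps}\label{SecWells}

In this section we prove Proposition \ref{PrShallow}. We write $G^R_\Lambda$ for the Green function of the weights $p^R$, and put $\Lambda_L(x)=\{x+z\alpha:|z|\le L\}$.

\subsection{Flatness}
Integrating the estimate of Proposition \ref{PrSolve} against $\mu_R$ gives $|\hat\mu_R(k)|\le e^{-c|k|/R}$ for $|k|\ge R^a$. So $\mu_R$ has a density $\rho_R$, which extends holomorphically to the strip $|\operatorname{Im}x|\le R^{-a}$ and is bounded there by $CR^a$.

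Let $\Lambda$ be finite and $x\in\Lambda$. Solving the equations \eqref{stat} on $\Lambda$ in terms of the values outside $\Lambda$, we get
\begin{equation}\label{inflow}
\rho_R(x)=\sum_{\substack{x'\notin\Lambda,\ s\in S\\ x'+s\alpha\in\Lambda}}\rho_R(x')\,p^R_s(x')\,G^R_\Lambda(x'+s\alpha,x).
\end{equation}

\begin{lemma}\label{LmFlat}
There is an integer $b_0=b_0(\sigma)\ge1$ such that $\rho_R$ is $R^{b_0}$-flat.
\end{lemma}

\begin{proof}
\emph{Step 1: crude bounds.}
Since $\max\rho_R\ge1$ and $|\rho_R'|\le CR^{2a}$, we have $\rho_R\ge1/2$ on an arc of length $cR^{-2a}$. Fix a nonzero $s\in S$. By Lemma \ref{LmDense}, every point of $\T$ is reached from this arc in at most $CR^{2a\sigma}$ steps $s\alpha$. Each step decreases $\rho_R$ by at most a bounded factor. So there is an integer $N=R^{a_1}$, with $a_1$ depending only on $\sigma$, such that
\[
\rho_R\ge e^{-N}\ \text{ on }\T,\qquad|\rho_R|\le N\ \text{ for }|\operatorname{Im}x|\le1/N,\qquad\|\rho_R-\psi\|_{C^1}\le e^{-2N}.
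\]
Here $\psi$ is the partial sum of degree $N^2$ of the Fourier series of $\rho_R$.

\emph{Step 2: the first derivative.}
Let $u=\rho_R'/\rho_R$ and $H=\max|u|=|u(x_0)|$. We claim that $H\le CN^{2\sigma+2}$. Apply \eqref{inflow} to the point $x_0+t$ and the set $\Lambda_L(x_0+t)$, and differentiate at $t=0$. By Lemma \ref{LmForest}(a), each nonzero Green function in the sum has logarithmic derivative $O(L^d)$. All terms are nonnegative, so for every $L\ge1$,
\[
H\le\max\{|u(x_0+z\alpha)|:\ L<|z|\le L+C\}+CL^d .
\]
Since $\sigma\ge d$, we may assume that $H$ exceeds a large multiple of $N^{2d}$. Letting $L$ vary, we then find $2N^2+1$ distinct points $x=x_0+z\alpha$, with $|z|\le CN^2$, at which $|u|\ge H/2$. At these points $|\psi'/\psi|\ge H/4$.

Write $\psi(x)=e(-N^2x)Q(e(x))$, where $Q$ is a polynomial of degree at most $2N^2$. Then
\[
|\psi'(x)/\psi(x)|\le2\pi N^2+2\pi\sum_{Q(\zeta)=0}|e(x)-\zeta|^{-1},
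\]
with roots counted by multiplicity. So for each of our points, $e(x)$ lies within $CN^2/H$ of a root of $Q$. Two of the points share a root. By \eqref{DC} they are at distance at least $cN^{-2\sigma}$, and the claim follows.

\emph{Step 3: higher derivatives.}
Fix $x\in\T$ and consider the complex disc of radius $r=1/(H+N)$ about $x$. The function $|\rho_R|/\rho_R(x)$ is at most $e^{2N}$ on the disc, and at most $e$ on its real diameter. In either half-disc, the harmonic measure of the semicircle, seen from a point within $r/N$ of $x$, is at most $C/N$. By the two-constants theorem, $|\rho_R|\le C\rho_R(x)$ on the disc of radius $r/N$. Cauchy's estimates complete the proof.
\end{proof}

\subsection{From long paths to infinite paths}
For a flat function, shallowness can be checked at a polynomial scale.

\begin{lemma}\label{LmEscape}
Let $\rho$ be $M$-flat, where $M\ge3$ is an integer, and let $L\ge C_0M^\sigma$, where $C_0$ is a large constant. Suppose that from every $x$ there is a path which leaves $\Lambda_L(x)$ and on which $\rho\ge\rho(x)/W$. Then $\rho$ is $eW$-shallow.
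\end{lemma}

\begin{proof}
Let $P$ be such a path from $x$. It has at least $cL>M$ points. Two of its first $M+1$ points differ by some $\gamma_1\in(0,1/M]$, where $\gamma_1\equiv z_1\alpha$ and $0<|z_1|\le CM$. Two points of the whole path differ by some $\gamma_2$ with $0<\gamma_2\le C/L\le1/M$.

The ratio $\gamma_1/\gamma_2$ is irrational. Otherwise $\gamma_1=n_1\gamma_0$ and $\gamma_2=n_2\gamma_0$ with coprime positive integers $n_1,n_2$. Then $\gamma_0$ is an integer combination of $\gamma_1$ and $\gamma_2$, so $\gamma_0\equiv z_0\alpha$ for some $z_0\in\Z^d$. Necessarily $n_1z_0=z_1$. Now \eqref{DC} gives $cM^{-\sigma}\le\gamma_0\le C/L$, which is false when $C_0$ is large.

Define $t_0=0$. Put $t_{n+1}=t_n+\gamma_1$ if $t_n\le0$, and $t_{n+1}=t_n-\gamma_2$ otherwise. The numbers $t_n$ are distinct, and $|t_n|\le1/M$. Each $P+t_n$ is a path, and by flatness $\rho\ge\rho(x)/(eW)$ on it. Since $\gamma_1,\gamma_2\in P-P$, the paths $P+t_n$ and $P+t_{n+1}$ intersect. So their union is an infinite, connected, locally finite graph containing $x$. By K\"onig's lemma it contains an infinite path starting at $x$.
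\end{proof}

\subsection{Induction on the degree}
We now express shallowness through Green functions, because those are stable under changes of the weights. Put
\[
g_R(L)=\sup_{x\in\T}G^R_{\Lambda_L(x)}(x,x).
\]

\begin{lemma}\label{LmGreen}
Let $L\ge1$.
\begin{enumerate}
\item[(a)] If $\rho_R$ is $W$-shallow, then $g_R(L)\le CL^dW$.
\item[(b)] From every $x$ there is a path which leaves $\Lambda_L(x)$ and on which
\[
\rho_R\ge\frac{\rho_R(x)}{CL^dg_R(L)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and write $\Lambda=\Lambda_L(x)$.

(a) Let $f=G^R_\Lambda(\cdot,x)$, extended by zero outside $\Lambda$. On $\Lambda$ the function $f-\cL_Rf$ is the indicator of $x$. So the left side of the discrete form of \eqref{energy} equals $\rho_R(x)f(x)$. Follow a path from $x$ on which $\rho_R\ge\rho_R(x)/W$ until it leaves $\Lambda$. This takes at most $|\Lambda|$ edges, along which $f$ falls from $f(x)$ to $0$. Keeping only these edges on the right side of \eqref{energy} and using the Cauchy--Schwarz inequality, we get
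\[
\rho_R(x)f(x)\ge\frac{c\rho_R(x)}{W}\cdot\frac{f(x)^2}{|\Lambda|}.
\]

(b) Let $W=2|S||\Lambda|g_R(L)$, and let $\Omega$ be the connected component of $x$ in the subgraph $\{\rho_R\ge\rho_R(x)/W\}$. Suppose that $\Omega\subset\Lambda$, and apply \eqref{inflow} to $\Omega$. The sum has at most $|S||\Lambda|$ terms. In each of them $\rho_R(x')<\rho_R(x)/W$, and the Green function is at most $g_R(L)$. This gives $\rho_R(x)\le\rho_R(x)/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrShallow}]
Let $W_R$ be the infimum of those $W$ for which $\rho_R$ is $W$-shallow. It is finite, because $\rho_R$ is continuous and positive. Let $R\ge R_0^2$, and put
\[
R'=\lceil\sqrt R\,\rceil,\qquad L=\lceil C_0R^{b_0\sigma}\rceil .
\]
Lemmas \ref{LmFlat}, \ref{LmEscape} and \ref{LmGreen}(b) give $W_R\le CL^dg_R(L)$. By \eqref{trunc} we have $|\log(p_s^R/p_s^{R'})|=O(R^{-\infty})$, whereas $|\Lambda_L(x)|$ grows only like a power of $R$. So \eqref{robust} gives $g_R(L)\le Cg_{R'}(L)$. Finally, $g_{R'}(L)\le CL^dW_{R'}$ by Lemma \ref{LmGreen}(a). Altogether,
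\[
W_R\le CR^{2db_0\sigma}\,W_{R'}.
\]
Choose an integer $b>4db_0\sigma$. There is $R_1$ such that $CR^{2db_0\sigma}(R')^b\le R^b$ for all $R\ge R_1$. For such $R$ we get $R^{-b}W_R\le(R')^{-b}W_{R'}$. By induction, $R^{-b}W_R$ is bounded. Flatness follows from Lemma \ref{LmFlat}, since $b\ge b_0$.
\end{proof}

\begin{remark}
The exponents $a$, $b_0$ and $b$ depend only on $d$ and $\sigma$. The last proof, and the proof of \eqref{decay} for a given $r$, need only a fixed power of $R$ in the bound for $\|p_s-p_s^R\|_\infty$. Hence for each $j$ there is $m=m(d,\sigma,j)$ such that all weights of class $C^m$ admit a positive stationary density of class $C^j$.
\end{remark}

\appendix

\section{An interpolation lemma}\label{AppInt}

This is the place where the assumption $d\ge2$ is used. Recall that $\kappa=1/(5\sigma)$.

\begin{lemma}\label{LmInterp}
Let $n$ be large, let $I$ be an interval of at most $n$ integers, and let $\phi\in E_I$. Then for every $x_*\in\T$,
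\[
\|\phi\|_\infty\le\exp(n^{1-\kappa})\max\bigl\{|\phi(x_*+z\alpha)|:\ z\in\Z^d\cap[0,n^{3/4}]^d\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $M=\lceil n^{1/(4\sigma)}\rceil$ and $m=\lceil n/M\rceil$. Divide $\T$ into $M$ equal half-open arcs. By Lemma \ref{LmDense}, the image under $z\mapsto x_*+z\alpha$ of any $CM^\sigma$ consecutive lattice points on a line parallel to the first axis meets every arc. Since $d\ge2$, the box contains at least $cn^{3/2}M^{-\sigma}\ge m$ disjoint such segments. So we can choose exactly $m$ nodes of the form $x_*+z\alpha$ in each arc. Call them $x_1,\dots,x_{Mm}$. By \eqref{DC} they are $cn^{-\sigma}$-separated.

Up to a character, $\phi$ is a polynomial of degree less than $Mm$ in $e(x)$. Lagrange's formula gives
\begin{equation}\label{lagrange}
|\phi(x)|\le\sum_i|\phi(x_i)|\exp\Bigl(\sum_{j\ne i}\Phi(x-x_j)-\sum_{j\ne i}\Phi(x_i-x_j)\Bigr),
\end{equation}
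where $\Phi(t)=\log|1-e(t)|$. We have $\int\Phi=0$, $\Phi\le\log2$ and $|\Phi'(t)|\le C/\dist(t,\Z)$.

Fix $x$. Call an arc \emph{far} if its distance from $x$ is $u/M$ with $u\ge1$. The sum of $\Phi(x-x_j)$ over the nodes in such an arc differs by at most $Cm/u$ from $Mm$ times the integral of $\Phi(x-\cdot)$ over the arc. At most three arcs are not far, and the integral over them is $O(M^{-1}\log M)$. Since $\int\Phi=0$, the nodes in the far arcs contribute $O(m\log M)$ in total. Each one of them contributes $O(\log M)$.

Each of the at most $3m$ other nodes contributes at most $\log2$. If $x=x_i$, then each of them except $x_i$ contributes at least $-C\log n$. So the exponent in \eqref{lagrange} is at most $Cm\log n=o(n^{1-\kappa})$.
\end{proof}

\section{Central and local limit theorems}\label{AppCLT}

Given Theorem \ref{ThA}, the proof of Theorem \ref{ThC} uses two classical methods: martingale approximation, and the energy estimates of Nash \cite{Na}.

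\begin{proof}[Proof of Theorem \ref{ThC}(a)]
Let $V(x)=\sum_sp_s(x)s$ and $v=\int V\rho$. By Theorem \ref{ThA} there is a smooth $\chi:\T\to\R^d$ with $\chi-\cL\chi=V-v$. Then $Z_n-nv+\chi(x+Z_n\alpha)$ is a martingale with bounded increments. The conditional covariance of its $(n+1)$-st increment is $Q(x+Z_n\alpha)$, where
\[
Q(x)=\sum_sp_s(x)\bigl(s-v+\chi(x+s\alpha)-\chi(x)\bigr)^{\otimes2}.
\]
Put $\Sigma=\int Q\rho$. Applying Theorem \ref{ThA} to $Q-\Sigma$, we see that $\sum_{j<n}(Q(x+Z_j\alpha)-\Sigma)$ is a martingale with bounded increments plus a bounded term. So it is $O(\sqrt n)$ in $L^2$, uniformly in $x$. The martingale invariance principle \cite[Theorem 7.1.4]{EK} now gives the convergence. It applies even if the phase $x$ varies with $n$.

Suppose that $\Sigma\xi=0$. Then $\xi\cdot(s-v+\chi(x+s\alpha)-\chi(x))=0$ for all $x$ and $s$. Integrating in $x$ gives $\xi\cdot s=\xi\cdot v$ for all $s\in S$. So either $\xi=0$ or $S$ lies in an affine hyperplane.
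\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}(b)]
The reversed walk has the smooth weights
\[
p^*_{-s}(x)=(p_s\rho)(x-s\alpha)/\rho(x),\qquad s\in S,
\]
and the same stationary density. When the phase has law $\rho\,dx$, its position at time $n$ is distributed as $-Z_n$. So part (a) holds for it, with $-v$ and $\Sigma$.

Fix $x$ and $z$, and abbreviate $\rho(x+y\alpha)$ to $\rho_y$. Put $u_m(y)=\PP_x(Z_m=y)/\rho_y$. Define $u_m^*$ in the same way for the reversed walk, started at $z$ in the same environment. For $0\le m\le n$,
\begin{equation}\label{split}
\PP_x(Z_n=z)=\rho_z\sum_y\rho_y\,u_m(y)\,u^*_{n-m}(y).
\end{equation}

We have $u_{m+1}(y)=\sum_sp^*_{-s}(x+y\alpha)u_m(y-s)$. Hence $\mathcal E_m=\sum_y\rho_yu_m(y)^2$ satisfies
\begin{equation}\label{dissip}
\mathcal E_m-\mathcal E_{m+1}\ge c\sum_y\sum_{s,s'}|u_m(y-s)-u_m(y-s')|^2\ge c\|\nabla u_m\|_2^2 .
\end{equation}
Here $\nabla$ is the discrete gradient, and the last step uses that $S-S$ generates $\Z^d$. Nash's inequality on $\Z^d$ reads $\|u\|_2^{2+4/d}\le C\|\nabla u\|_2^2\|u\|_1^{4/d}$. Since $\|u_m\|_1\le C$, it gives $\mathcal E_m-\mathcal E_{m+1}\ge c\mathcal E_m^{1+2/d}$, and so $\mathcal E_m\le Cm^{-d/2}$. The same holds for $u_m^*$. By \eqref{split} and the Cauchy--Schwarz inequality, all $m$-step transition probabilities of both walks are at most $Cm^{-d/2}$. Summing \eqref{dissip} and its analogue for $u^*$, we also find $m\in[n/3,2n/3]$ with
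\begin{equation}\label{gradient}
\|\nabla u_m\|_2^2+\|\nabla u^*_{n-m}\|_2^2\le Cn^{-1-d/2}.
\end{equation}

Now let $x$ and $z$ depend arbitrarily on $n$, choose $m$ as in \eqref{gradient}, and put $\xi_n=(z-nv)/\sqrt n$. It is enough to treat subsequences along which $m/n$ converges to some $t$. For $\xi\in\R^d$ and $y=\lfloor mv+\sqrt n\,\xi\rfloor$ define
\[
U_n(\xi)=n^{d/2}u_m(y),\qquad U_n^*(\xi)=n^{d/2}u^*_{n-m}(y),\qquad r_n(\xi)=\rho_y .
\]
The functions $r_n$ are bounded above and below, and by equidistribution they tend weak-$*$ to $1$. The functions $U_n$ are uniformly bounded. By \eqref{gradient},
\[
\|U_n(\cdot+\zeta)-U_n\|_{L^2}\le C(|\zeta|+n^{-1/2}).
\]
By part (a), the probability measures $r_nU_n\,d\xi$ converge weakly to $\varphi_{t\Sigma}\,d\xi$, and in particular they are tight. So the sequence $U_n$ is precompact in $L^2(\R^d)$ by the Kolmogorov--Riesz theorem, and its only limit point is $\varphi_{t\Sigma}$. In the same way, $U_n^*(\cdot+\xi_n)\to\varphi_{(1-t)\Sigma}$ in $L^2$. Finally, \eqref{split} gives
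\[
\frac{n^{d/2}\,\PP_x(Z_n=z)}{\rho_z}=\int r_nU_nU_n^*=\int r_n(\xi)\varphi_{t\Sigma}(\xi)\varphi_{(1-t)\Sigma}(\xi-\xi_n)\,d\xi+o(1).
\]
The last integral equals $\varphi_\Sigma(\xi_n)+o(1)$, both along subsequences where $\xi_n$ converges and along those where $|\xi_n|\to\infty$.
\end{proof}

\end{document}
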